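\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dz}[1]{\|#1\|_{\Z}}

\begin{document}
\title{A Short Proof of the Critical Index Theorem for the Coupled KdV-KdV Systems on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
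This paper concerns the Cauchy problem for the coupled KdV-KdV systems on $\T$ in the four spaces obtained from $H^s(\T)\times H^s(\T)$ by imposing, or not imposing, zero mean on each component. Building on work of Oh, Yang and Zhang showed that the critical indices for analytical well-posedness form the set $\{-\frac12,\infty\}\cup[\frac12,1]$ when both means vanish, and the set $\{-\frac12,-\frac14,\infty\}\cup[\frac12,1]$ in the other three spaces.

We give a short, self-contained proof of this theorem and of the sharp bilinear estimates behind it. It rests on one criterion: a bilinear estimate holds if and only if its symbol is bounded pointwise by the square root of the resonance function. The criterion follows from the Cauchy--Schwarz inequality and an elementary sum. It treats the divergence and non-divergence forms together, decides all endpoints, and supplies the small factor needed for large data. No Strichartz estimate, rescaled torus or dyadic decomposition is used.
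\end{abstract}

\section{Introduction}

\subsection{cKdV systems and well-posedness}
We consider the coupled KdV-KdV (cKdV) systems
\begin{equation}\label{ckdv}
\left\{\begin{array}{rcl}
u_t+a_1u_{xxx}&=&c_{11}uu_x+c_{12}vv_x+d_{11}u_xv+d_{12}uv_x,\\[2pt]
v_t+a_2v_{xxx}&=&c_{21}uu_x+c_{22}vv_x+d_{21}u_xv+d_{22}uv_x,\\[2pt]
(u,v)|_{t=0}&=&(u_0,v_0)
\end{array}\right.
\end{equation}
for real-valued functions on $\T=\R/2\pi\Z$. The coefficients are real, $a_1a_2\ne0$, and at least one $c_{ij}$ or $d_{ij}$ is nonzero. The models of Majda--Biello \cite{MB03} and Hirota--Satsuma \cite{HS81} have this form. With $H^s_0$ the mean-zero subspace of $H^s=H^s(\T)$, the data are taken in
\[
\cH^s_1=H^s_0\times H^s_0,\quad \cH^s_2=H^s_0\times H^s,\quad \cH^s_3=H^s\times H^s_0,\quad \cH^s_4=H^s\times H^s.
\]

\begin{definition}
The system \eqref{ckdv} is analytically locally well-posed (A-LWP) in $\cH^s_l$ if for each $\delta>0$ there is $T>0$ with the following properties. Every datum of norm at most $\delta$ has a solution in $C([0,T];\cH^s_l)$ which belongs to, and is unique in, an auxiliary space $\mathbb Y^T_s$. The solution map into $C([0,T];\cH^s_l)\cap\mathbb Y^T_s$ is real analytic.
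\end{definition}

\subsection{Literature review}
For the single KdV equation, the method of Bourgain \cite{Bou93} gives well-posedness in $H^s_0$ for $s\ge-\frac12$; see \cite{KPV96,CKSTT03}. Oh \cite{Oh09} discovered that for the Majda--Biello system the threshold depends on Diophantine properties of the dispersion coefficients, and he proved the sharp bilinear estimates in divergence form. Yang and Zhang \cite{YZ22} added the non-divergence estimates and determined all thresholds that occur for \eqref{ckdv}. Recent work of Wang and Yang, on nonzero means \cite{WY26a} and on global solutions \cite{WY26b}, follows the same scheme for its local theory.

\subsection{Bilinear estimates}
Write $\jb{\cdot}=1+|\cdot|$ and
$\|w\|_{X^\al_{s,b}}=\|\jb{k}^s\jb{\tau-\al k^3}^b\widehat w(k,\tau)\|_{\ell^2_kL^2_\tau}$, and set
\[
B_1(w_1,w_2)=(\partial_xw_1)w_2,\qquad B_2(w_1,w_2)=w_1\partial_xw_2,\qquad B_3(w_1,w_2)=\partial_x(w_1w_2).
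\]
The estimates in question are
\begin{equation}\label{bil}
\|B_\nu(w_1,w_2)\|_{X^{\al_3}_{s,b-1}}\ls\|w_1\|_{X^{\al_1}_{s,b}}\|w_2\|_{X^{\al_2}_{s,b}},
\end{equation}
where each of $w_1,w_2$ may be required to have zero mean. We say that the estimate \emph{holds} at $s$ if \eqref{bil} is true for some $b\in\R$, and that it \emph{fails} otherwise. Conjugation preserves the norms, so it does not matter whether $w_1,w_2$ are real or complex. Four types occur, with $\al r\neq0$:
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
 &(D1)&(D2)&(ND1)&(ND2)\\\hline
$\nu$&3&3&1&2\\\hline
$(\al_1,\al_2,\al_3)$&$(\al,\al,r\al)$&$(\al,r\al,\al)$&$(\al,r\al,\al)$&$(\al,r\al,\al)$\\\hline
\end{tabular}
\end{center}
The mean conditions that turn out to be necessary are summarized by
\begin{equation}\label{Z}\tag{Z}
\text{$w_j$ has zero mean whenever $j\in\{1,2\}$, $j\ne\nu$ and $\al_{3-j}=\al_3$.}
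\end{equation}
For $r\neq1$ this concerns only $w_2$ in (D2) and (ND1). For $r=1$ it concerns every $w_j$ with $j\ne\nu$.

\subsection{Critical index set}
The right-hand side of the first equation in \eqref{ckdv} equals
\[
\frac{c_{11}}2B_3(u,u)+\frac{c_{12}}2B_3(v,v)+
\begin{cases}d_{11}B_3(u,v)&\text{if }d_{11}=d_{12},\\
d_{11}B_1(u,v)+d_{12}B_2(u,v)&\text{if }d_{11}\neq d_{12}.\end{cases}
\]
The second equation is split in the same way, with the roles of $u$ and $v$ exchanged. Fix $l\in\{1,2,3,4\}$. Each term with a nonzero coefficient has an \emph{associated estimate} \eqref{bil}, of one of the four types. In it, $\al_1,\al_2$ are the dispersion coefficients of the two arguments, $\al_3$ is that of the equation, and $w_1,w_2$ inherit the mean conditions of $\cH^s_l$.

If the unknown of an equation is required to have zero mean, the terms of that equation must have zero mean too. This is automatic for $B_3$ and false for $B_1$ and $B_2$. In the latter case we speak of a \emph{mean obstruction}, and the associated estimate counts as failing for every $s$.

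\begin{definition}
The system \eqref{ckdv} is weakly analytically ill-posed (weakly A-IP) in $\cH^s_l$ if some associated estimate fails at $s$. Its critical index $s^*_l$ is the infimum of those $s$ at which all associated estimates hold, with $\inf\emptyset=\infty$. The critical index set $\cC_l$ is the set of values of $s^*_l$ as the coefficients vary.
\end{definition}

\subsection{Irrationality exponent}
For irrational $\theta$, let $\mu(\theta)$ be the supremum of those $\mu$ for which $|\theta-m/n|<n^{-\mu}$ has infinitely many integer solutions with $n\ge1$. Dirichlet's theorem gives $\mu(\theta)\ge2$. For $r\ge\frac14$ put
\[
\theta_r=\sqrt{12r-3},\qquad
s_r=\begin{cases}1&\text{if $\theta_r$ is rational},\\
\min\big\{1,\frac12(\mu(\theta_r)-1)\big\}&\text{otherwise}.\end{cases}
\]
Thus $\frac12\le s_r\le1$. Let $\dz{\cdot}$ denote the distance to the nearest integer. Directly from the definitions, for $s<1$ the condition
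\begin{equation}\label{dio}
\inf_{n\ge1}\,n^{2s}\dz{n\theta_r}>0
\end{equation}
is true if $s>s_r$ and false if $s<s_r$.

\subsection{Main results}
We prove the main theorem of \cite{YZ22} in the following form.

\begin{theorem}\label{main}
Let $l\in\{1,2,3,4\}$.
\begin{enumerate}[(a)]
\item The system \eqref{ckdv} is A-LWP in $\cH^s_l$ whenever its associated estimates hold at $s$. In particular it is A-LWP for $s>s_l^*$, while it is weakly A-IP for $s<s^*_l$.
\item If $s_l^*=\infty$, then \eqref{ckdv} is not A-LWP in $\cH^s_l$ for any $s\ge2$.
\item $\cC_1=\{-\frac12,\infty\}\cup[\frac12,1]$ and $\cC_2=\cC_3=\cC_4=\{-\frac12,-\frac14,\infty\}\cup[\frac12,1]$.
\end{enumerate}
\end{theorem}

In \cite{YZ22} the critical index is described as a real number with well-posedness above it and weak ill-posedness below it, and as $\infty$ if there is no such number. By (a) and (b), $s_l^*$ is the largest such number, and it is $\infty$ exactly when there is none. The index of a given system can be read from the next theorem, which contains the sharp estimates on $\T$ of both \cite{Oh09} and \cite{YZ22}.

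\begin{theorem}\label{sharp}
Consider an estimate \eqref{bil} of one of the four types. If \eqref{Z} is not imposed, it fails at every $s$. If \eqref{Z} is imposed, with or without further mean conditions, it holds exactly for the $s$ in Table \ref{tab}, and then one can take $b=\frac12$. The threshold in the middle column is therefore $s_r$.
\end{theorem}

\begin{table}[!ht]
\centering\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}\hline
&$r<\frac14$&$r\ge\frac14,\ r\ne1$&$r=1$\\\hline
(D1), (D2)&$s\ge-\frac12$&$s\ge1$ or \eqref{dio}&$s\ge-\frac12$\\\hline
(ND1), (ND2)&$s\ge-\frac14$&$s\ge1$ or \eqref{dio}&$s\ge\frac12$\\\hline
\end{tabular}
\caption{Range of validity of the bilinear estimates}\label{tab}
\end{table}

Oh remarked that the endpoint $s=s_r<1$ leads to a question in number theory. Condition \eqref{dio} is the exact requirement there.

\medskip\noindent\textbf{Comparison with the earlier proof.}
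In \cite{Oh09,YZ22} large data are handled by scaling, so the estimates are proved on tori of length $2\pi\lambda$. Controlling the power of $\lambda$ takes the $L^4$ Strichartz estimate and a separate treatment of the lattice points next to the resonant lines. The $\ell^2L^1$ part of the norm takes a further dyadic argument, and sharpness is shown by examples for each range of $r$. In addition, \cite{YZ22} imports the divergence estimates from \cite{Oh09} and matches the indices through invariance properties of $\mu$.

Here the torus stays fixed, and the modulation weight $1+|\si|$ is replaced by $T^{-1}+|\si|$. One summation lemma then gives both parts of the norm and a factor $T^{1/10}$, for every $r$ and every type. What remains is an inequality between integers, and one formula for the resonance function settles it for all four types. We do not reprove the $\lambda$-dependent estimates, which Theorem \ref{main} does not need.

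Several ingredients are borrowed. The pointwise inequality \eqref{pw} below is the guiding heuristic of \cite[Section 6]{YZ22}, where a lemma based on the $L^4$ estimate also yields the $X_{s,-1/2}$ bound from it. We show that it is an exact criterion for the whole estimate. The splitting by the largest modulation is from \cite{Bou93}. The use of Cauchy--Schwarz with sums over polynomials, and the tests on single modes, are from \cite{KPV96}; see also \cite{ET13} for such sums. The spaces $Y$ and $Z$ are from \cite{GTV97,CKSTT03}, and truncating modulations at the inverse time scale is familiar from short-time spaces \cite{IKT08}. That the two resonance functions in divergence form can be written with the same roots is noted in \cite{WY26a}. The power series and the second-derivative test in Section \ref{sec:main} follow \cite{BT06} and \cite{Bou97}.

\subsection{Organization of the paper}
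Section \ref{sec:spaces} sets up the spaces and Section \ref{sec:lin} proves the linear estimates. The pointwise criterion is established in Section \ref{sec:crit}. Theorems \ref{sharp} and \ref{main} are proved in Sections \ref{sec:sharp} and \ref{sec:main}.

\section{Fourier restriction spaces on $\T$}\label{sec:spaces}
Throughout, $0<T\le1$ and $\jb{\si}_T=T^{-1}+|\si|$. Implicit constants may depend on $s$, $b$ and the coefficients, but never on $T$. For a function or distribution $f$ of time, let
\[
\|f\|_{y_T}=\|\jb{\si}_T^{1/2}\widehat f\|_{L^2}+\|\widehat f\|_{L^1},\qquad
\|f\|_{z_T}=\|\jb{\si}_T^{-1/2}\widehat f\|_{L^2}+\|\jb{\si}_T^{-1}\widehat f\|_{L^1}.
\]
For $w=\sum_ke^{ikx+i\al k^3t}f_k(t)$, let
\[
\|w\|_{Y^\al_{s,T}}=\big\|\jb{k}^s\|f_k\|_{y_T}\big\|_{\ell^2},\qquad
\|w\|_{Z^\al_{s,T}}=\big\|\jb{k}^s\|f_k\|_{z_T}\big\|_{\ell^2}.
\]
Let $X^\al_{s,b,T}$ be $X^\al_{s,b}$ with $\jb{\tau-\al k^3}_T$ in place of $\jb{\tau-\al k^3}$. Changing $T$ only replaces these norms by equivalent ones. They are invariant under time translation, and $Y^\al_{s,T}$ embeds in $X^\al_{s,\frac12,T}$ and in $C_b(\R;H^s)$ uniformly in $T$.

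A \emph{triple} is a vector $\vec k=(k_1,k_2,k_3)\in\Z^3$ with $k_1+k_2+k_3=0$. It is \emph{admissible} for \eqref{bil} if $k_j\neq0$ whenever $w_j$ is required to have zero mean. The resonance function and the symbol of \eqref{bil} are
\[
H(\vec k)=\al_1k_1^3+\al_2k_2^3+\al_3k_3^3,\qquad
M_s(\vec k)=\frac{|k_\nu|\jb{k_3}^s}{\jb{k_1}^s\jb{k_2}^s}.
\]
Since $\jb{k_3}\le\jb{k_1}\jb{k_2}$, the symbol is nonincreasing in $s$.

\section{Linear estimates}\label{sec:lin}
Let $S^\al(t)=e^{-t\al\partial_x^3}$. Fix a real $\psi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\psi_T(t)=\psi(t/T)$.

\begin{lemma}\label{lin}
We have $\|\psi_TS^\al(t)w_0\|_{Y^\al_{s,T}}\ls\|w_0\|_{H^s}$, $\ \|\psi_Tw\|_{Y^\al_{s,T}}\ls\|w\|_{Y^\al_{s,1}}$, and
\[
\Big\|\psi_T\int_0^tS^\al(t-t')F(t')\,dt'\Big\|_{Y^\al_{s,T}}\ls\|F\|_{Z^\al_{s,T}}.
\]
\end{lemma}

\begin{proof}
It suffices to work with one spatial mode. By scaling, $\|\psi_T\|_{y_T}=\|\psi\|_{y_1}$, which is the first estimate. Young's inequality and $\jb{\si+\si'}_T^{1/2}\le\jb{\si}_T^{1/2}+|\si'|^{1/2}$ give
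\begin{equation}\label{prod}
\|fg\|_{y_T}\ls\|f\|_{y_T}\|g\|_{y_1},
\end{equation}
and $f=\psi_T$ gives the second.

The third reads $\|\psi_T\int_0^tF\|_{y_T}\ls\|F\|_{z_T}$, and scaling reduces it to $T=1$. Put $g=(1+\partial_t)^{-1}F$. Then $\|g\|_{L^\infty}\ls\|g\|_{y_1}\sim\|F\|_{z_1}$, and the primitive of $F$ vanishing at $0$ is
\[
\int_0^tF=g(t)-g(0)+\int_0^tg .
\]
After multiplication by $\psi$, the first term is bounded by \eqref{prod}. The other two have $H^1(\R)$ norm $\ls\|g\|_{L^\infty}$, and $H^1(\R)\subset y_1$.
\end{proof}

\section{A pointwise criterion for the bilinear estimates}\label{sec:crit}

\begin{proposition}\label{crit}
Let $\al_1\al_2\al_3\ne0$, $\nu\in\{1,2,3\}$ and $s\in\R$, and fix the mean conditions on $w_1,w_2$. The following are equivalent.
\begin{enumerate}[(a)]
\item The estimate \eqref{bil} is true for some $b\in\R$.
\item For all admissible triples,
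\begin{equation}\label{pw}
M_s(\vec k)\ls\jb{H(\vec k)}^{1/2}.
\end{equation}
\item For all $0<T\le1$,
\[
\|B_\nu(w_1,w_2)\|_{Z^{\al_3}_{s,T}}\ls T^{1/10}\|w_1\|_{X^{\al_1}_{s,\frac12,T}}\|w_2\|_{X^{\al_2}_{s,\frac12,T}}.
\]
\end{enumerate}
\end{proposition}

We use the modulations $\si_j=\tau_j-\al_jk_j^3$ as variables. The convolution is then taken over
\[
A=\{(\vec k,\vec\si):\ \vec k\text{ is a triple},\ \si_1+\si_2+\si_3=-H(\vec k)\}.
\]
The symbol $\int_A$ means a sum over any two of the $k_j$ and an integral over any two of the $\si_j$. We abbreviate $f_j(k_j,\si_j)$ to $f_j$.

\subsection{Auxiliary result}

\begin{lemma}\label{key}
For nonnegative $f_j\in L^2(\Z\times\R)$ and $h_j\in\ell^2(\Z)$,
\begin{align}
\int_A\frac{f_1f_2f_3}{\jb{\si_1}^{2/5}\jb{\si_2}^{2/5}}&\ls\prod_{j=1}^3\|f_j\|_{L^2},\label{k1}\\
\sum_{\vec k}\frac{h_1(k_1)h_2(k_2)h_3(k_3)}{\jb{H(\vec k)}^{3/10}}&\ls\prod_{j=1}^3\|h_j\|_{\ell^2}.\label{k2}
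\end{align}
The $\al_j$ being arbitrary nonzero numbers, the indices in \eqref{k1} may be permuted.
\end{lemma}

\begin{proof}
We first show that, uniformly in $k_3\ne0$ and $\si\in\R$,
\begin{equation}\label{count}
\sum_{k_1\in\Z}\jb{\si+H(k_1,-k_1-k_3,k_3)}^{-3/5}\ls1 .
\end{equation}
The polynomial $P(k_1)=\si+H$ is cubic with leading coefficient $\al_1-\al_2$, or else quadratic with leading coefficient $-3\al_2k_3$. In both cases this coefficient is $\gs1$ in modulus. For each integer $n\ge0$, at most six integers $k_1$ have distance in $[n,n+1)$ from the set of real parts of the roots of $P$. Factoring $P$ shows that $|P(k_1)|\gs n^2$ for these. Hence the sum is $\ls\sum_n\jb{n}^{-6/5}$.

Next, we have
\[
\int_\R\jb{\si}^{-4/5}\jb{\si+\eta}^{-4/5}\,d\si\ls\jb{\eta}^{-3/5}.
\]
Indeed the integral is bounded, and it is at most $\int|\si|^{-4/5}|\si+\eta|^{-4/5}d\si=C|\eta|^{-3/5}$. In \eqref{k1} put $h_j(k)=\|f_j(k,\cdot)\|_{L^2}$. For a fixed triple, Cauchy--Schwarz separates $f_1f_2$ from the other factors and bounds the integral over $\vec\si$ by a constant times
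\[
h_1(k_1)h_2(k_2)\,\omega(\vec k),\qquad \omega(\vec k)^2=\int_\R f_3(k_3,\si)^2\jb{\si+H(\vec k)}^{-3/5}\,d\si .
\]
The summand in \eqref{k2} has the same form, with $\omega(\vec k)^2=h_3(k_3)^2\jb{H(\vec k)}^{-3/5}$. In both cases $\omega\le h_3(k_3)$, and \eqref{count} gives $\sum_{k_1}\omega^2\ls h_3(k_3)^2$ for each $k_3\ne0$. Therefore
\[
\sum_{\vec k}h_1h_2\,\omega\le h_3(0)\sum_nh_1(n)h_2(-n)+\|h_1\|_{\ell^2}\|h_2\|_{\ell^2}\Big(\sum_{\vec k:\,k_3\ne0}\omega^2\Big)^{1/2}\ls\prod_{j=1}^3\|h_j\|_{\ell^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{crit}}

\begin{proof}[\bf Proof that (b) implies (c)]
Put $L_j=\jb{\si_j}_T$. By duality and \eqref{pw}, it suffices to show that
\begin{equation}\label{dual}
\int_A\jb{H}^{1/2}\,\frac{f_1f_2}{L_1^{1/2}L_2^{1/2}}\Big(\frac{f_3}{L_3^{1/2}}+\frac{h(k_3)}{L_3}\Big)\ls T^{1/10}
\end{equation}
for nonnegative $f_1,f_2,f_3\in L^2$ and $h\in\ell^2$ of norm one. The two terms in the bracket test the two parts of the $Z$ norm. On $A$ we have $\jb{H}\le3\max_jL_j$, and $L_j\ge\max\{T^{-1},\jb{\si_j}\}$.

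{\bf Case 1.} $L_1$ or $L_2$ is the largest, say $L_1$. The integrand is
\[
\ls T^{1/10}\,\frac{f_1f_2\,\big(f_3+h(k_3)\jb{\si_3}^{-3/5}\big)}{\jb{\si_2}^{2/5}\jb{\si_3}^{2/5}}.
\]
The bracket has $L^2$ norm $\ls1$, so \eqref{k1} applies.

{\bf Case 2.} $L_3$ is the largest. The term with $f_3$ is $\ls T^{1/10}f_1f_2f_3\jb{\si_1}^{-2/5}\jb{\si_2}^{-2/5}$, and \eqref{k1} applies again. For the term with $h$, use
\[
\jb{H}^{1/2}L_3^{-1}\ls\jb{H}^{-3/10}L_3^{-1/5}\le T^{1/10}\jb{H}^{-3/10}\jb{\si_1}^{-1/20}\jb{\si_2}^{-1/20}.
\]
Since $\int\jb{\si_j}^{-11/20}f_j\,d\si_j\ls\|f_j(k_j,\cdot)\|_{L^2}$, we may integrate in $\si_1,\si_2$ and conclude by \eqref{k2}.
\end{proof}

Statement (c) with $T=1$ implies (a) with $b=\frac12$. It remains to close the circle.

\begin{proof}[\bf Proof that (a) implies (b)]
Fix an admissible triple $\vec k$ and real numbers with $\eta_1+\eta_2+\eta_3=-H(\vec k)$. Let $f_j$ be the indicator function of $\{k_j\}\times[\eta_j-2,\eta_j+2]$. For these single-mode functions, the dual form of \eqref{bil} reads
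\[
M_s(\vec k)\int_A\frac{f_1f_2f_3}{\jb{\si_1}^b\jb{\si_2}^b\jb{\si_3}^{1-b}}\ls1 .
\]
Here $\int_Af_1f_2f_3\ge4$, and $\jb{\si_j}\sim\jb{\eta_j}$ on the support. Thus $M_s\ls\jb{\eta_1}^b\jb{\eta_2}^b\jb{\eta_3}^{1-b}$. The choices $\vec\eta=(-H,0,0)$ and $\vec\eta=(0,0,-H)$ give $M_s\ls\jb{H}^{\min\{b,1-b\}}\le\jb{H}^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}
By Proposition \ref{crit}, we only have to decide when \eqref{pw} is true. Let $q$ be the frequency carrying the coefficient $r\al$, that is, $q=k_3$ in (D1) and $q=k_2$ in the other types. The remaining two frequencies can be written as $(\pm p-3q)/6$ with $p\in\Z$. For all four types,
\begin{equation}\label{H}
H=\frac{\al}{12}\,q\,\big((12r-3)q^2-p^2\big),\qquad N:=\max_j|k_j|\sim|p|+|q| .
\end{equation}
If $r=1$, this is $H=3\al k_1k_2k_3$.

If $r\ge\frac14$ and $r\ne1$, then $\theta_r\neq3$. In this case we call a triple with $q\ne0$ \emph{near-resonant} if
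\[
\big||p|-\theta_r|q|\big|\le\tfrac12|\theta_r-3|\,|q| .
\]
For such a triple $\big||p|-3|q|\big|\gs|q|$, so all three $|k_j|$ are comparable and
\begin{equation}\label{near}
M_s\sim|q|^{1-s}.
\end{equation}

\subsection{Validity of the estimates}
Assume \eqref{Z}, and consider an admissible triple. We may suppose $k_\nu\neq0$, since otherwise $M_s=0$. Together with \eqref{Z}, this gives $k_1k_2\ne0$ if $r=1$, and $q\ne0$ if $r\ne1$. Write $\Pi=\jb{k_1}\jb{k_2}\jb{k_3}$, and note that $M_{-1/2}\le\Pi^{1/2}$ when $\nu=3$.

{\bf Case 1.} $r=1$. If $k_3\ne0$, then $\jb{H}\sim\Pi\gs N^2$. So \eqref{pw} holds for $s\ge-\frac12$ when $\nu=3$, and for $s\ge0$ when $\nu\ne3$, because $M_0\le N$. If $k_3=0$, then $\nu\ne3$ and $M_{1/2}\le1$.

{\bf Case 2.} $r\ne1$ and the triple is not near-resonant. This includes all triples when $r<\frac14$. By \eqref{H}, $\jb{H}\gs\jb{q}N^2\gs\Pi$. So \eqref{pw} holds for $s\geq-\frac12$ when $\nu=3$. When $\nu\ne3$ we have $q=k_2$, and $\jb{k_1}\le\jb{k_2}\jb{k_3}$ gives
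\[
M_{-1/4}\le N\Big(\frac{\jb{k_1}\jb{k_2}}{\jb{k_3}}\Big)^{1/4}\le N\jb{q}^{1/2}\ls\jb{H}^{1/2}.
\]

{\bf Case 3.} The triple is near-resonant. If $s\ge1$, then $M_s\ls1$ by \eqref{near}. If \eqref{dio} holds, then $\theta_r>0$, and \eqref{H} gives
\[
|H|\gs q^2\dz{q\theta_r}\gs|q|^{2-2s}\sim M_s^2 .
\]

Condition \eqref{dio} forces $s\ge\frac12$ by Dirichlet's theorem, so Case 2 imposes nothing further in the middle column. This proves \eqref{pw} in all the ranges of Table \ref{tab}.

\subsection{Sharpness of the estimates}
We test \eqref{pw} on four families of triples, with $n\to\infty$. In the last three, $k_1k_2\neq0$, so they are admissible under any mean conditions.
\begin{enumerate}[(1)]
\item Suppose \eqref{Z} is not imposed on $w_j$ although it applies to $j$. Take $k_j=0$ and the other two frequencies $n$ and $-n$. Then $H=0$ and $M_s=n$, so \eqref{pw} fails for every $s$.
\item For $(n,n,-2n)$ we have $M_s\sim n^{1-s}$ and $|H|\ls n^3$. This forces $s\ge-\frac12$.
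\item For $(n,-n,0)$ and $\nu\ne3$ we have $M_s\sim n^{1-2s}$ and $H=(1-r)\al n^3$. This forces $s\ge-\frac14$, and $s\ge\frac12$ if $r=1$.
\item Let $r\ge\frac14$, $r\neq1$ and $s<1$, and suppose \eqref{dio} is false. Whether $\theta_r$ is rational or not, $n^{2s}\dz{n\theta_r}\to0$ along some sequence $n\to\infty$. Let $m$ be a nearest integer to $n\theta_r$, and take $(p,q)=(6m,6n)$. This defines an integer triple, which is near-resonant for large $n$. By \eqref{H} and \eqref{near},
\[
\jb{H}\ls1+n^2\dz{n\theta_r}=o(n^{2-2s})=o(M_s^2),
\]
so \eqref{pw} fails.
\end{enumerate}
Theorem \ref{sharp} is proved.\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}
By Theorem \ref{sharp}, $s_l^*=\infty$ if there is a mean obstruction or if some associated estimate lacks \eqref{Z}. Otherwise $s_l^*$ is the largest of the thresholds in Table \ref{tab} for the terms present. All associated estimates hold for $s>s_l^*$, and at least one fails for $s<s_l^*$.

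\begin{proof}[\bf Proof of Part (a)]
Suppose the associated estimates hold at $s$. Write $W=(u,v)$ and $S=(S^{a_1},S^{a_2})$. Write the nonlinearity as $Q(W,W)$, where $Q$ is the bilinear map assembled from the terms $B_\nu$. Let $\bY_T$ be the space of real pairs in $Y^{a_1}_{s,T}\times Y^{a_2}_{s,T}$ satisfying the mean conditions of $\cH^s_l$. There is no mean obstruction, so Lemma \ref{lin} and Proposition \ref{crit}(c) show that
\[
\cQ_T(W,W')=\psi_T\int_0^tS(t-t')Q(W,W')(t')\,dt'
\]
maps $\bY_T\times\bY_T$ to $\bY_T$ with norm $\|\cQ_T\|\ls T^{1/10}$. The restriction of $\cQ_T(W,W')$ to $[0,T]$ depends only on the restrictions of $W$ and $W'$. This is clear for functions with finitely many spatial modes, and follows in general by truncating the modes.

\emph{Existence and analyticity.} For a datum $W_0$ define
\[
W_1=\psi_TS(t)W_0,\qquad W_n=\sum_{i=1}^{n-1}\cQ_T(W_i,W_{n-i})\quad(n\ge2).
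\]
Then $W_n$ is a homogeneous polynomial of degree $n$ in $W_0$. It is a sum of at most $4^{n-1}$ iterates of $\cQ_T$, counted by a Catalan number. Hence
\[
\|W_n\|_{\bY_T}\le(4\|\cQ_T\|)^{n-1}\big(C\|W_0\|_{\cH^s_l}\big)^n .
\]
Given $\delta$, choose $T$ so small that $4\|\cQ_T\|\cdot 2C\delta\le\frac12$. The power series $W=\sum_nW_n$ converges normally for $\|W_0\|_{\cH^s_l}\le2\delta$, so $W$ is analytic in $W_0$. It satisfies $W=W_1+\cQ_T(W,W)$, which on $[0,T]$ is the Duhamel form of \eqref{ckdv}. We take for $\mathbb Y^T_s$ the space of restrictions of $\bY_1$ to $[0,T]$.

\emph{Uniqueness.} Let $W,W'\in\bY_1$ solve \eqref{ckdv} on $[0,T]$ with the same datum, and let $0<T'\le T$. Let $d$ be the infimum of $\|E\|_{\bY_{T'}}$ over all $E$ equal to $W-W'$ on $[0,T']$. If $E$ is such an extension, then so is
\[
\cQ_{T'}(\psi_{T'}W,E)+\cQ_{T'}(E,\psi_{T'}W').
\]
By Lemma \ref{lin}, $d\ls (T')^{1/10}(\|W\|_{\bY_1}+\|W'\|_{\bY_1})\,d$. Thus $d=0$ once $T'$ is small in terms of these two norms. They are invariant under time translation, so finitely many such steps give $W=W'$ on $[0,T]$.
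\end{proof}

\begin{proof}[\bf Proof of Part (b)]
Suppose the system is A-LWP for some $s\ge2$. If there is a mean obstruction, say in the first equation, the datum $(\sin x,\cos x)$ gives
\[
\frac{d}{dt}\int_\T u\,dx\Big|_{t=0}=\pi(d_{11}-d_{12})\ne0,
\]
and the solution leaves $\cH^s_l$.

Otherwise some associated estimate lacks \eqref{Z}. Write $(U_1,U_2)=(u,v)$. Then, for some $i,j,m$, the $m$-th equation contains a monomial $c\,U_i\partial_xU_j$, where $c\ne0$, $a_j=a_m$, and $U_i$ carries no mean condition. The zero datum gives the zero solution, by the $L^2$ energy inequality. Differentiate the Duhamel formula twice at this datum: once in the direction of the constant $1$ in component $i$, and once in the direction $\cos nx$ in component $j$. The $m$-th component of the result is $c\,t\,\partial_xS^{a_j}(t)\cos nx$. Its $H^s$ norm is $\sim tn^{s+1}$, whereas boundedness of the second derivative requires $O(n^s)$. This is a contradiction.
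\end{proof}

\begin{proof}[\bf Proof of Part (c)]
Table \ref{tab} shows that every $\cC_l$ is contained in $\{-\frac12,-\frac14,\infty\}\cup[\frac12,1]$. The value $-\frac14$ requires a term $B_1$ or $B_2$, which in $\cH^s_1$ is a mean obstruction. So $-\frac14\notin\cC_1$. It remains to realize the listed values.

\emph{The values $-\frac12$ and $[\frac12,1]$.} For $r\ne0,1$, the system
\[
u_t+ru_{xxx}=vv_x,\qquad v_t+v_{xxx}=0
\]
has a single associated estimate. It is of type (D1) and needs no mean condition. In each of the four spaces the index is $-\frac12$ for $r<\frac14$ and $s_r$ for $r\geq\frac14$. We have $s_{1/4}=1$. Given $s\in[\frac12,1)$, take an irrational $\theta>0$ with $\mu(\theta)=2s+1$. Then $r=(\theta^2+3)/12\ne1$ has $s_r=s$.

Such a $\theta$ exists by the following classical construction, which goes back to Jarn\'{\i}k. Let $q_n$ be the denominators of the convergents of $\theta=[0;e_1,e_2,\dots]$, and choose recursively $e_{n+1}=\lceil q_n^{2s-1}\rceil$. Then $q_{n+1}=e_{n+1}q_n+q_{n-1}\sim q_n^{2s}$. Every continued fraction satisfies $\dz{q_n\theta}\sim q_{n+1}^{-1}$, and $\dz{q\theta}\ge\dz{q_n\theta}$ for $1\le q<q_{n+1}$; see \cite{Khi64}. Hence $\dz{q\theta}\gs q^{-2s}$ for all $q\ge1$, and the reverse bound holds for $q=q_n$. Thus $\mu(\theta)=2s+1$.

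\emph{The values $-\frac14$ and $\infty$.} The system
\[
u_t+u_{xxx}=uv_x,\qquad v_t-v_{xxx}=0
\]
has a single associated estimate, of type (ND2) with $r=-1$. Its index is $-\frac14$ in $\cH^s_3$ and $\cH^s_4$. In $\cH^s_1$ and $\cH^s_2$ there is a mean obstruction, and the index is $\infty$. Exchanging $u$ and $v$ gives $-\frac14\in\cC_2$ and $\infty\in\cC_3$. Finally, in $\cH^s_4$ any system with $c_{11}\ne0$ lacks \eqref{Z}, so $\infty\in\cC_4$.
\end{proof}

\end{document}
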